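\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\dD}{\dot\Delta}
\newcommand{\dB}{\dot B}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Div}{div}

\title[Existence and decay for CNSK by one contraction]{Global existence and time decay for the compressible Navier--Stokes--Korteweg system in critical Besov spaces by one contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Chikami and Kobayashi on small global solutions of the compressible Navier--Stokes--Korteweg system in critical Besov spaces and on their optimal decay. Positive and zero sound speed are treated together. One fixed point argument shows that the $j$-th dyadic block of the solution is bounded by a frequency envelope of the data times $(1+4^jt)^{-d-1}$. The critical estimates and the decay rates then follow by summation over $j$. The nonlinearity is estimated once, at a fixed time, from the inequalities of H\"older and Bernstein. No product or composition law in Besov spaces is needed, and the pressure is only assumed to be smooth.
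\end{abstract}

\maketitle

\section{Compressible Navier--Stokes--Korteweg system}

The density $\rho>0$ and the velocity $u$ of a barotropic viscous fluid with internal capillarity in $\R^d$, $d\ge2$, satisfy
\begin{equation}\label{eq:u}
\left\{\begin{aligned}
&\partial_t\rho+\Div(\rho u)=0,\\
&\partial_t(\rho u)+\Div(\rho u\otimes u)+\nabla P(\rho)=\cL u+\Div\cK(\rho),
\end{aligned}\right.
\end{equation}
where the Lam\'e operator and the Korteweg tensor are
\[
\cL=\mu\Delta+(\mu+\lambda)\nabla\Div,\qquad
\cK(\rho)=\frac\kappa2\bigl(\Delta\rho^2-|\nabla\rho|^2\bigr)\mathrm{Id}-\kappa\nabla\rho\otimes\nabla\rho .
\]
The coefficients are constants with $\mu>0$, $\nu:=\lambda+2\mu>0$ and $\kappa>0$, and $P$ is smooth on $(0,\infty)$. We study perturbations of a state of rest with density $\rho_*>0$ such that
\[
\gamma:=P'(\rho_*)\ge0 .
\]
The model goes back to van der Waals and Korteweg, and its present form is due to Dunn and Serrin \cite{DS}. It is used for phase transitions, where $P$ is not monotone, so the value $\gamma=0$ has to be allowed.

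For $\gamma>0$, small smooth global solutions were found by Hattori and Li \cite{HL}. Up to a change of $P$, the system is invariant under $(\rho,u)\mapsto(\rho,ru)(r^2t,rx)$, and Danchin and Desjardins \cite{DD} solved it in Besov spaces with the same invariance. Chikami and Kobayashi \cite{CK} obtained global solutions for $\gamma=0$ and $d\ge3$, as well as the optimal decay rates in both cases. Their decay proof adapts the time-weighted functional of Danchin and Xu \cite{DX}, and treats five nonlinear terms separately at low and at high frequencies.

Other proofs of decay have appeared since. Kawashima, Shibata and Xu \cite{KSX} use $L^p$ energy methods when $\gamma>0$. Gevrey smoothing was established for $\gamma>0$ by Charve, Danchin and Xu \cite{CDX}. For $\gamma=0$ and analytic $P$, Song and Xu \cite{SX1,SX2} (when $\nu^2\ge4\kappa\rho_*^3$) and Kobayashi and Nakasato \cite{KN} deduce decay from Gevrey bounds in Besov or Fourier--Besov spaces of negative order. These works also address $L^p$ settings, analyticity or higher derivatives, which we leave aside. In these decay proofs the solution is first constructed in a critical norm. The nonlinear terms are then estimated again in a negative or weighted norm, by means of product and composition laws.

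We prove the theorems of \cite{CK} without this second stage and without those laws. A telescoping series bounds the dyadic blocks of all the nonlinear terms at once (Lemma \ref{l:N}). This permits a contraction in a weighted supremum norm which already contains the decay (Theorem \ref{t:block}).

The tools have the following origins. Frequency envelopes are taken from Tao \cite{Tao}. Bounds by an envelope times a negative power of $1+4^jt$ are used for the harmonic map heat flow by Bejenaru, Ionescu, Kenig and Tataru \cite{BIKT}, and by Dodson and Smith \cite{DoS}. The telescoping series is Meyer's \cite{Me}, and the norm \eqref{eq:A} is the one underlying Moser's composition inequality \cite{Mo}. The use of the momentum, which puts the nonlinearity in divergence form, follows \cite{CK}. The linear estimate is the Lyapunov argument of \cite{CDX,CK}. Our contribution is to combine these into Lemma \ref{l:N} and Theorem \ref{t:block}.

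\subsection{Notations and function spaces}
We write $\|\cdot\|$ for the norm of $L^2(\R^d)$, and set $\Lambda=(-\Delta)^{1/2}$, $\langle t\rangle=1+t$ and $q_+=\max(q,0)$. The notation $f\lesssim g$ means $f\le Cg$, and $f\cong g$ means $f\lesssim g\lesssim f$. Unless otherwise stated, constants depend only on $d,\mu,\lambda,\kappa,\rho_*,P$ and on the threshold $j_0$ below.

Let $\dD_j$, $j\in\Z$, be the homogeneous Littlewood--Paley blocks, with symbols supported in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$, and let $\dot S_k=\sum_{l\le k}\dD_l$. Bernstein's inequalities \cite[Chapter 2]{BCD} state that
\[
\|\nabla^i\dD_jf\|_{L^q}\lesssim2^{ji+jd(\frac1p-\frac1q)}\|\dD_jf\|_{L^p}\quad(1\le p\le q\le\infty),
\qquad
\|\dD_jf\|\lesssim2^{-ji}\|\nabla^if\| .
\]
Let $\cS'_h$ be the space of tempered distributions whose low frequency cut-offs $\dot S_kf$ tend to $0$ uniformly as $k\to-\infty$. The Besov norms on $\cS_h'$ and the Chemin--Lerner norms are
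\[
\|f\|_{\dB^s_{2,r}}=\bigl\|\bigl(2^{js}\|\dD_jf\|\bigr)_j\bigr\|_{\ell^r},\qquad
\|f\|_{\wt L^q(I;\dB^s_{2,r})}=\bigl\|\bigl(2^{js}\|\dD_jf\|_{L^q(I;L^2)}\bigr)_j\bigr\|_{\ell^r}.
\]
For $q=r=1$ the tilde may be omitted. We put $\wt\cC=\cC\cap\wt L^\infty$. An arbitrary integer $j_0$ is fixed, and a superscript $l$ or $h$ restricts a norm to $j\le j_0$ or to $j\ge j_0-1$. The critical space is the Banach space
\[
B:=\dB^{\frac d2-1}_{2,1}(\R^d).
\]
Bernstein's inequalities give $B\subset L^d$ and $\dB^{d/2}_{2,1}\subset L^\infty$.

\subsection{Momentum formulation and main results}
With $m=\rho u$, the Cauchy problem for \eqref{eq:u} reads
\begin{equation}\label{CNSK}\tag{CNSK}
\left\{\begin{aligned}
&\partial_t\rho+\Div m=0,\\
&\partial_tm+\Div(\rho^{-1}m\otimes m)+\nabla P(\rho)=\cL(\rho^{-1}m)+\Div\cK(\rho),\\
&(\rho,m)|_{t=0}=(\rho_0,m_0).
\end{aligned}\right.
\end{equation}
We take $a=\rho-\rho_*$ in $\cS'_h$ and use the unknown
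\[
U:=\bigl((\gamma+\Lambda)a,\,m\bigr),\qquad\text{so that}\qquad
\|\dD_jU\|\cong(\gamma+2^j)\|\dD_ja\|+\|\dD_jm\| .
\]
Its initial value is denoted by $U_0$. A \emph{solution} on $[0,T]$ is a distributional solution with $\rho>0$ and
\[
U\in\cC([0,T];B)\cap L^1(0,T;\dB^{\frac d2+1}_{2,1}).
\]
Uniqueness always refers to this whole class.

\subsubsection{Global existence}
The first statement is the result of \cite{DD} in the form given in \cite{CK}.

\begin{thm}\label{t:1}
Let $d\ge2$ and $\gamma\ge0$. Put $I=[0,\infty)$ if $\gamma>0$, and $I=[0,1]$ if $\gamma=0$. There are $\delta,C>0$ such that, if $\|U_0\|_B\le\delta$, then \eqref{CNSK} has a unique solution on $I$. It belongs to $\wt\cC(I;B)$, and
\begin{equation}\label{eq:crit}
\|U\|_{\wt L^\infty(I;B)}+\|U\|_{L^1(I;\dB^{\frac d2+1}_{2,1})}\le C\|U_0\|_B .
\end{equation}
\end{thm}

\begin{thm}\label{t:2}
Let $d\ge3$ and $\gamma=0$. There are $\delta,C>0$ such that, if
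\[
\|U_0\|_B+\|U_0\|_{\dB^{\frac d2-3}_{2,\infty}}\le\delta,
\]
then \eqref{CNSK} has a unique solution on $I=[0,\infty)$. It belongs to $\wt\cC(I;B)$ and satisfies \eqref{eq:crit}. If moreover $U_0\in\dB^{\frac d2-3}_{2,1}$, then
$U\in\wt\cC(I;\dB^{\frac d2-3}_{2,1})\cap L^1(I;\dB^{\frac d2-1}_{2,1})$.
\end{thm}

This contains the global existence theorem of \cite{CK}, where $U_0$ is small in $B\cap\dB^{d/2-3}_{2,1}$. The weaker condition with third index $\infty$ also appears in \cite{SX1,KN}.

\subsubsection{Decay estimates}
We set
\[
D_0:=\|U_0\|^l_{\dB^{-\frac d2}_{2,\infty}},\qquad E_0:=D_0+\|(\Lambda a_0,m_0)\|^h_B .
\]
If $\gamma>0$, then $D_0$ is equivalent to the low frequency norm of $(a_0,m_0)$ in $\dB^{-d/2}_{2,\infty}$. If $\gamma=0$, it is equivalent to that in $\dB^{1-d/2}_{2,\infty}\times\dB^{-d/2}_{2,\infty}$. Thus the next statement covers both decay theorems of \cite{CK}.

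\begin{thm}\label{t:3}
Let $U$ be the global solution of Theorem \ref{t:1} $(\gamma>0)$ or of Theorem \ref{t:2} $(\gamma=0)$, and assume $D_0<\infty$. There is a constant $C$ such that, for all $t\ge0$, $s\in(-\frac d2,\frac d2+1]$ and $\alpha\in[1,d+1]$,
\begin{align}
\langle t\rangle^{\frac12(s+\frac d2)}\|U(t)\|^l_{\dB^s_{2,1}}&\le\frac{C}{s+\frac d2}\,E_0,\label{eq:low}\\
\|\tau^\alpha\Lambda^2U\|^h_{\wt L^\infty(0,\infty;B)}&\le CE_0,\label{eq:high}
\end{align}
where $\tau$ denotes the time variable. The factor $(s+\frac d2)^{-1}$ may be removed if $D_0$ is replaced by $\|U_0\|^l_{\dB^{-d/2}_{2,1}}$.
\end{thm}

\begin{rem}
(1) In \cite{CK}, $D_0$ is small and $\alpha=\frac{d+1}2-\varepsilon$ with $\varepsilon>0$ small. Neither restriction is needed here. That a bound on the negative norm suffices is known in related settings; see \cite{SX2,XX}.

(2) In the arXiv version of \cite{CK}, the supremum over $s\in(-\frac d2,\frac d2+1]$ is taken without the factor $s+\frac d2$. That estimate must be read with a constant depending on $s$. Indeed, let $a_0=0$ and $m_0=\varepsilon e^{-|x|^2}(1,0,\dots,0)$. Then $\|\dD_jU_0\|\cong\varepsilon2^{jd/2}$ for $j\le j_0$. Hence $E_0\cong\varepsilon$, while $\|U_0\|^l_{\dB^s_{2,1}}\cong\varepsilon(s+\frac d2)^{-1}$. So the dependence on $s$ in \eqref{eq:low} is sharp, already at $t=0$.

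(3) For $\gamma=0$ and $d\ge3$, the norms in the hypothesis of Theorem \ref{t:2} are $\lesssim E_0$, because $-\frac d2\le\frac d2-3$. Smallness of $E_0$ alone therefore gives existence and decay. This includes $d=3$, where $D_0$ does not control the norm of $\dB^{d/2-3}_{2,1}$.
\end{rem}

\subsubsection{A bound on the dyadic blocks}
We work in one of three settings. Each consists of a space $X$, a time interval $I$ and a number $\chi$:
\[
\begin{array}{cllll}
(\mathrm G_+)&\gamma>0,\ d\ge2:&X=B,&I=[0,\infty),&\chi=0;\\[2pt]
(\mathrm G_0)&\gamma=0,\ d\ge3:&X=B\cap\dB^{\frac d2-3}_{2,\infty},&I=[0,\infty),&\chi=0;\\[2pt]
(\mathrm L)&\gamma\ge0,\ d\ge2:&X=B,&I=[0,1],&\chi=1.
\end{array}
\]
The last one serves only for local existence and for uniqueness. Define
\[
K:=d+1,\qquad h_j(t):=(1+4^jt)^{-K},\qquad
e_j:=\sum_{k\in\Z}2^{-\frac{d+1}2|j-k|}\|\dD_kU_0\| .
\]
The triangle inequality and Young's inequality for sequences give
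\begin{gather}
\|\dD_jU_0\|\le e_j,\qquad e_k\le2^{\frac{d+1}2|j-k|}e_j,\label{eq:slow}\\
\bigl\|(2^{js}e_j)_j\bigr\|_{\ell^r}\le C_s\|U_0\|_{\dB^s_{2,r}}\qquad\bigl(|s|<\tfrac{d+1}2,\ 1\le r\le\infty\bigr).\label{eq:env}
\end{gather}
The range of $s$ contains $-\frac d2$ and $\frac d2-1$. It contains $\frac d2-3$ exactly when $d\ge3$, and this is the only use of that condition. The three theorems above will be deduced from the following one.

\begin{thm}\label{t:block}
In each setting there are $\delta,C>0$ such that, if $\|U_0\|_X\le\delta$, then \eqref{CNSK} has a unique solution on $I$, and
\begin{equation}\label{eq:block}
\|\dD_jU(t)\|\le C\,e_j\,h_j(t)\qquad\text{for all }j\in\Z,\ t\in I .
\end{equation}
\end{thm}

Section 2 deals with the linearized system. Section 3 proves Theorem \ref{t:block} and the existence theorems, and Section 4 derives the decay rates. Two elementary inequalities for $h_j$ are proved in the Appendix.

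\section{Linearized problem}

Divide $(\rho,m)$ by $\rho_*$, and replace $(\mu,\lambda,\kappa,P)$ by $(\mu/\rho_*,\lambda/\rho_*,\kappa\rho_*,P(\rho_*\,\cdot)/\rho_*)$. This leaves $\gamma$ unchanged, so we may assume $\rho_*=1$. Then \eqref{CNSK} becomes
\begin{equation}\label{eq:sys}
\partial_ta+\Div m=0,\qquad\partial_tm-\cL m+\gamma\nabla a-\kappa\nabla\Delta a=N(U),
\end{equation}
where, with $\Pi(a):=P(1+a)-P(1)-\gamma a$,
\begin{equation}\label{eq:N}
\begin{aligned}
N(U)={}&-\Div\Bigl(\frac{m\otimes m}{1+a}+\kappa\nabla a\otimes\nabla a+\frac\kappa2|\nabla a|^2\,\mathrm{Id}\Bigr)\\
&-\cL\Bigl(\frac{a\,m}{1+a}\Bigr)+\frac\kappa2\nabla\Delta(a^2)-\nabla\Pi(a).
\end{aligned}
\end{equation}
Let $e^{t\cA}$ be the Fourier multiplier that sends $U_0$ to $U(t)$ when $N$ is replaced by $0$.

\begin{lem}\label{l:lin}
Let $\gamma\ge0$. There are $c,C>0$ such that
\[
\|e^{t\cA}\dD_jU_0\|\le Ce^{-c4^jt}\|\dD_jU_0\|\qquad(j\in\Z,\ t\ge0).
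\]
\end{lem}

\begin{proof}
Fix $\xi\ne0$ and put $\beta=(\gamma+\kappa|\xi|^2)^{1/2}\cong\gamma+|\xi|$. The equations are
\[
\partial_t\wh a=-i\xi\cdot\wh m,\qquad
\partial_t\wh m=-\mu|\xi|^2\wh m-(\mu+\lambda)(\xi\cdot\wh m)\xi-i\beta^2\wh a\,\xi .
\]
Let $F=\beta^2|\wh a|^2+|\wh m|^2\cong|\wh U|^2$ and $J=\operatorname{Re}\bigl(i\wh a\,\overline{\xi\cdot\wh m}\bigr)$. Then $|J|\le\kappa^{-1/2}\beta|\wh a||\wh m|$, and
\begin{align*}
\partial_tF&=-2\mu|\xi|^2|\wh m|^2-2(\mu+\lambda)|\xi\cdot\wh m|^2\le-2\min(\mu,\nu)|\xi|^2|\wh m|^2,\\
\partial_tJ&=|\xi\cdot\wh m|^2-\nu|\xi|^2J-\beta^2|\xi|^2|\wh a|^2\le|\xi|^2\bigl(C|\wh m|^2-\tfrac12\beta^2|\wh a|^2\bigr).
\end{align*}
For a small $\eta>0$ independent of $\xi$, we get $F+\eta J\cong F$ and
$\partial_t(F+\eta J)\le-c|\xi|^2(F+\eta J)$. Integrate in time and use Plancherel's theorem.
\end{proof}

After $\dD_j$ is applied, \eqref{eq:sys} is an ordinary differential equation in $L^2$ with bounded linear part. No information is lost in this way. Indeed, $U\in B\subset\cS'_h$, and if $\|a\|_{L^\infty}<1$, then $N(U)$ is a sum of derivatives of functions in $L^{d/2}$, $L^d$ or $L^\infty$, hence also lies in $\cS_h'$. Suppose that $U\in\cC(I;B)$ and that each $\dD_jN(U)$ is continuous in $L^2$. Then \eqref{eq:sys} with initial value $U_0$ is equivalent to
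\begin{equation}\label{eq:duh}
\dD_jU(t)=e^{t\cA}\dD_jU_0+\int_0^te^{(t-\tau)\cA}\bigl(0,\dD_jN(U(\tau))\bigr)\,d\tau\qquad(j\in\Z).
\end{equation}

\section{Nonlinear problem}

\subsection{Multipliers at a fixed scale}
Let $M:=2K+d+3$. For a scalar or vector valued function $b$ of class $C^M$, set
\begin{equation}\label{eq:A}
\|b\|_{A_0}:=\|b\|_{L^\infty}+\sum_{i=1}^M\|\nabla^ib\|_{L^{2M/i}},\qquad
\|b\|_{A_k}:=\|b(2^{-k}\,\cdot)\|_{A_0}.
\end{equation}
The exponents are chosen so that $\frac i{2M}+\frac{i'}{2M}=\frac{i+i'}{2M}$: H\"older's inequality is then compatible with the Leibniz and chain rules.

\begin{lem}\label{l:mult}
The following hold uniformly in $j,k,l\in\Z$.
\begin{enumerate}
\item[(i)] If $l\le k$, then $\|\dD_lf\|_{A_k}\lesssim2^{ld/2}\|\dD_lf\|$.
\item[(ii)] If $G$ is smooth on the open unit ball and $\|y\|_{A_k},\|\wt y\|_{A_k}\le\frac12$, then
$\|G(y)-G(\wt y)\|_{A_k}\le C_G\|y-\wt y\|_{A_k}$.
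\item[(iii)] With $\omega_q:=\min(2^{qd/2},2^{-Mq})$, we have
$\|\dD_j(b\,\dD_kf)\|\lesssim\omega_{j-k}\|b\|_{A_k}\|\dD_kf\|$.
\end{enumerate}
\end{lem}

\begin{proof}
By dilation we may take $k=0$.

(i) For $0\le i\le M$, Bernstein's inequality gives
\[
\|\nabla^i\dD_lf\|_{L^{2M/i}}\lesssim2^{li(1-\frac d{2M})}\,2^{ld/2}\|\dD_lf\|,
\]
and the first factor is at most $1$.

(ii) The Leibniz rule and H\"older's inequality give $\|bb_1\|_{A_0}\lesssim\|b\|_{A_0}\|b_1\|_{A_0}$. Let $\|v\|_{A_0}\le\frac12$. Then $\nabla^i(G'(v))$ is a sum of bounded functions times products $\nabla^{i_1}v\cdots\nabla^{i_r}v$ with $i_1+\dots+i_r=i$. H\"older's inequality yields $\|G'(v)\|_{A_0}\le C_G$. It remains to write
\[
G(y)-G(\wt y)=\int_0^1G'\bigl(\wt y+\theta(y-\wt y)\bigr)\,d\theta\cdot(y-\wt y).
\]

(iii) Let $g=\dD_0f$. By Bernstein's inequality,
\[
2^{jM}\|\dD_j(bg)\|\lesssim\|\nabla^M(bg)\|
\lesssim\sum_{i=0}^M\|\nabla^ib\|_{L^{2M/i}}\|\nabla^{M-i}g\|_{L^{2M/(M-i)}}\lesssim\|b\|_{A_0}\|g\| .
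\]
This settles the case $j\ge-2$. For $j\le-3$, put $b^\flat=\sum_{|l|\le3}\dD_lb$. The spectrum of $(b-b^\flat)g$ lies in $\{|\xi|\ge\frac38\}$, so $\dD_j(bg)=\dD_j(b^\flat g)$. Hence
\[
\|\dD_j(bg)\|\lesssim2^{jd/2}\|b^\flat g\|_{L^1}\le2^{jd/2}\|b^\flat\|\,\|g\|\lesssim2^{jd/2}\|\nabla^Mb\|\,\|g\| .\qedhere
\]
\end{proof}

\subsection{Estimate of the nonlinear terms}
Time plays no role in the next lemma. Set
\[
w_q:=2^{-(\frac d2+1)|q|}\,4^{-Kq_+}\qquad(q\in\Z).
\]
Our choice of $M$ ensures that
\begin{equation}\label{eq:w}
2^{q\ell}\omega_q\le w_q\qquad\text{for }\ell=1,2,3 .
\end{equation}

\begin{lem}\label{l:N}
There is $\delta_0>0$ such that, in each setting, $\|U\|_X,\|\wt U\|_X\le\delta_0$ implies $\|a\|_{L^\infty}\le\frac12$ and
\begin{equation}\label{eq:key}
\bigl\|\dD_j\bigl(N(U)-N(\wt U)\bigr)\bigr\|\lesssim\sum_{k\in\Z}w_{j-k}\,(4^k+\chi)\,R_k\qquad(j\in\Z),
\end{equation}
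where $R_k:=\|U\|_X\|\dD_k(U-\wt U)\|+\|U-\wt U\|_X\|\dD_k\wt U\|$.
\end{lem}

\begin{proof}
The bound on $a$ follows from $\|a\|_{L^\infty}\lesssim\|U\|_B$.

Put $V=(\nabla a,m)$ and $z=(a,V)$. Each of the four terms in \eqref{eq:N} has the form $\cD H(z)$. Here $\cD$ is a homogeneous differential operator of order $\ell$ with constant coefficients. The function $H$ is a homogeneous polynomial of degree $n$ in $V$, with coefficients smooth in $a\in(-1,1)$, and $H(0)=0$, $H'(0)=0$. In the order in which the terms are written,
\[
(\ell,n)=(1,2),\quad(2,1),\quad(3,0),\quad(1,0).
\]

As $k\to+\infty$, $\dot S_kz$ tends to $z$ in $L^\infty\times L^d$, and as $k\to-\infty$ it tends to $0$ there. Since $n\le2\le d$, the function $H(\dot S_kz)$ tends in $\cS'$ to $H(z)$ and to $0$, respectively. Let $T_k(a,V)=(a,2^{-k}V)$, so that $H=2^{kn}H\circ T_k$. Then
\begin{equation}\label{eq:tele}
H(z)=\sum_{k\in\Z}\bigl(H(\dot S_kz)-H(\dot S_{k-1}z)\bigr)=\sum_{k\in\Z}2^{kn}\,b_k\cdot T_k\dD_kz,
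\end{equation}
where
\[
b_k:=\int_0^1H'(y_k^\theta)\,d\theta,\qquad y_k^\theta:=T_k(\dot S_{k-1}+\theta\dD_k)z .
\]
For $l\le k$ we have $\|T_k\dD_lz\|\lesssim2^{-l}\|\dD_lU\|$. Lemma \ref{l:mult}(i) therefore gives
\[
\|y^\theta_k\|_{A_k}\lesssim\sum_{l\le k}2^{l(\frac d2-1)}\|\dD_lU\|\le\|U\|_B .
\]
Choose $\delta_0$ so that the left side is at most $\frac12$. Let tildes denote the objects built from $\wt U$. Since $y_k^\theta$ is linear in $U$ and $H'(0)=0$, Lemma \ref{l:mult}(ii) yields
\[
\|b_k\|_{A_k}\lesssim\|U\|_B,\qquad\|b_k-\wt b_k\|_{A_k}\lesssim\|U-\wt U\|_B .
\]
By \eqref{eq:tele}, the $k$-th term of $H(z)-H(\wt z)$ is
\[
2^{kn}\bigl(b_k\cdot T_k\dD_k(z-\wt z)+(b_k-\wt b_k)\cdot T_k\dD_k\wt z\bigr).
\]
By Lemma \ref{l:mult}(iii) and \eqref{eq:w}, its image under $\dD_j\cD$ has $L^2$ norm
\[
\lesssim2^{j\ell}\,2^{kn}\,\omega_{j-k}\,2^{-k}R_k\le w_{j-k}\,2^{k(\ell+n-1)}R_k .
\]
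The factor $2^{k(\ell+n-1)}$ equals $4^k$ for the first three terms, and equals $1$ for the pressure. This proves \eqref{eq:key} when $\chi=1$.

When $\chi=0$, only the pressure needs a better bound. Since $\Pi$ depends on $a$ alone, we may replace $z$ by $a$ in the argument above, and use
\[
\|\dD_ka\|\lesssim\frac{\|\dD_kU\|}{\gamma+2^k},\qquad
\|y_k^\theta\|_{A_k}\lesssim\sum_{l\le k}2^{ld/2}\|\dD_la\|\lesssim2^k(\gamma+2^k)\|U\|_X .
\]
For the last inequality, note that the sum is $\lesssim2^k\gamma^{-1}\|U\|_B$ if $\gamma>0$. If $\gamma=0$, it is $\lesssim\sum_{l\le k}4^l\|U\|_{\dB^{d/2-3}_{2,\infty}}$. The $k$-th term now contributes
$\lesssim2^j\omega_{j-k}2^kR_k\le w_{j-k}4^kR_k$, as required.
\end{proof}

In setting $(\mathrm L)$, the right side of \eqref{eq:key} is at most $C_j\|U-\wt U\|_B$, because $d\ge2$. So $\dD_jN(U(t))$ is continuous in $L^2$ whenever $U(t)$ is small and continuous in $B$, and \eqref{eq:duh} applies.

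\subsection{Banach's fixed point theorem}

\begin{proof}[Proof of Theorem \ref{t:block}]
\emph{Existence.} If $U_0=0$, take $U=0$. Otherwise $0<e_j<\infty$ for all $j$. Let $Y$ be the space of all $U\in\cC(I;B)$ such that
\[
\|U\|_Y:=\sup_{j\in\Z}\,\sup_{t\in I}\frac{\|\dD_jU(t)\|}{e_j\,h_j(t)}<\infty .
\]
By \eqref{eq:env},
\begin{equation}\label{eq:YX}
\sup_{t\in I}\|U(t)\|_X\lesssim\|U_0\|_X\|U\|_Y\le\delta\|U\|_Y .
\end{equation}
In particular $Y$ is complete. Lemma \ref{l:lin} and \eqref{eq:slow} give $\|e^{t\cA}U_0\|_Y\le C_0$, with $C_0$ independent of $U_0$. For small $\delta$, \eqref{eq:YX} shows that Lemma \ref{l:N} applies at each time to all elements of the ball $\{\|U\|_Y\le2C_0\}$.

For $U$ in this ball, define $\Psi(U)$ by requiring that $\dD_j\Psi(U)$ be the right side of \eqref{eq:duh}. If $U$ and $\wt U$ are in the ball, then \eqref{eq:YX} gives
\[
R_k(\tau)\lesssim\delta\,\|U-\wt U\|_Y\,e_k\,h_k(\tau).
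\]
We apply in turn Lemmas \ref{l:lin} and \ref{l:N}, Lemma \ref{l:int} of the Appendix, and \eqref{eq:slow}:
\begin{align*}
\bigl\|\dD_j\bigl(\Psi(U)-\Psi(\wt U)\bigr)(t)\bigr\|
&\lesssim\delta\|U-\wt U\|_Y\sum_kw_{j-k}\,e_k\int_0^te^{-c4^j(t-\tau)}(4^k+\chi)h_k(\tau)\,d\tau\\
&\lesssim\delta\|U-\wt U\|_Y\,h_j(t)\sum_k2^{-(\frac d2+1)|j-k|}e_k\\
&\le\delta\|U-\wt U\|_Y\,h_j(t)\,e_j\sum_{q\in\Z}2^{-|q|/2}.
\end{align*}
Take $\wt U=0$, for which $\Psi(0)=e^{t\cA}U_0$. We see that the blocks of $\Psi(U)$ are $\lesssim e_jh_j(t)$. They are continuous in $L^2$, and $\sum_j2^{j(\frac d2-1)}e_j<\infty$, so their sum converges uniformly in $B$ and $\Psi(U)\in Y$. For small $\delta$ we have
\[
\|\Psi(U)-\Psi(\wt U)\|_Y\le\tfrac12\|U-\wt U\|_Y,\qquad\|\Psi(U)\|_Y\le C_0+\tfrac12\|U\|_Y\le2C_0 .
\]
Thus $\Psi$ has a fixed point $U$ in the ball. It satisfies \eqref{eq:sys}, \eqref{eq:block} and $\rho\ge\frac12$.

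Since $h_j\le1$ and $\int_0^\infty h_j\,dt\le4^{-j}$, \eqref{eq:block} and \eqref{eq:env} imply
\begin{equation}\label{eq:all}
\|U\|_{\wt L^\infty(I;\dB^s_{2,r})}+\|U\|_{\wt L^1(I;\dB^{s+2}_{2,r})}\le C_s\|U_0\|_{\dB^s_{2,r}}
\qquad\bigl(|s|<\tfrac{d+1}2,\ 1\le r\le\infty\bigr).
\end{equation}
The case $(s,r)=(\frac d2-1,1)$ shows that $U$ is a solution in the sense of Section 1.

\smallskip
\emph{Uniqueness.} Let $\wt U$ be any solution on $[0,T]\subset I$ with the same data, and put $Z=U-\wt U$. Let $t_0$ be the largest time such that $Z=0$ on $[0,t_0]$, and suppose that $t_0<T$. By continuity, $\|\wt U(t)\|_B\lesssim\delta$ on some interval $I_0=[t_0,t_1]$ with $0<t_1-t_0\le1$.

Write $B_2=\dB^{d/2+1}_{2,1}$ and $[Z]=\sup_{I_0}\|Z\|_B+\int_{I_0}\|Z\|_{B_2}\,dt$, which is finite. Apply Lemma \ref{l:N} in setting $(\mathrm L)$, with the roles of $U$ and $\wt U$ exchanged. Since $\sum_q2^{q(\frac d2-1)}w_q<\infty$, we obtain on $I_0$
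\[
\|N(U)-N(\wt U)\|_B\lesssim\|\wt U\|_B\bigl(\|Z\|_{B_2}+\|Z\|_B\bigr)+\|Z\|_B\bigl(\|U\|_{B_2}+\|U\|_B\bigr).
\]
Duhamel's formula starting from $t_0$, Lemma \ref{l:lin} and \eqref{eq:all} now give
\[
[Z]\lesssim\int_{I_0}\|N(U)-N(\wt U)\|_B\,dt\lesssim(\delta+[U])\,[Z]\lesssim\delta\,[Z].
\]
For small $\delta$ this forces $Z=0$ on $I_0$, which contradicts the choice of $t_0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:1} and \ref{t:2}]
Use Theorem \ref{t:block} in setting $(\mathrm G_+)$ or $(\mathrm L)$ for Theorem \ref{t:1}, and in setting $(\mathrm G_0)$ for Theorem \ref{t:2}. Inequality \eqref{eq:crit} is \eqref{eq:all} with $(s,r)=(\frac d2-1,1)$. The last assertion of Theorem \ref{t:2} follows from \eqref{eq:all} with $(s,r)=(\frac d2-3,1)$. Continuity in $\dB^{d/2-3}_{2,1}$ holds because the series of the blocks converges uniformly in that space.
\end{proof}

\section{Proof of decay estimates}

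\begin{proof}[Proof of Theorem \ref{t:3}]
Since $-\frac d2<\frac d2-1$, we have $\|U_0\|_{\dB^{-d/2}_{2,\infty}}+\|U_0\|_B\lesssim E_0$. Hence \eqref{eq:env} gives
\[
e_j\lesssim2^{jd/2}E_0,\qquad\sum_{j\in\Z}2^{j(\frac d2-1)}e_j\lesssim E_0 .
\]
Let $\sigma=s+\frac d2\in(0,d+1]$. By \eqref{eq:block} and Lemma \ref{l:sum},
\[
\langle t\rangle^{\sigma/2}\|U(t)\|^l_{\dB^s_{2,1}}
\lesssim\sum_{j\le j_0}\bigl(2^{-jd/2}e_j\bigr)\,\langle t\rangle^{\sigma/2}2^{j\sigma}h_j(t)\lesssim\sigma^{-1}E_0 .
\]
This is \eqref{eq:low}. Lemma \ref{l:sum} also bounds the same sum by $C\sum_j2^{-jd/2}e_j$, which by \eqref{eq:env} is
\[
\lesssim\|U_0\|^l_{\dB^{-d/2}_{2,1}}+\|(\Lambda a_0,m_0)\|_B^h .
\]
This proves the last assertion of the theorem.

For $1\le\alpha\le K$ and $j\ge j_0-1$, we have $\tau^\alpha h_j(\tau)\le4^{-j\alpha}\lesssim4^{-j}$. Therefore
\[
\|\tau^\alpha\Lambda^2U\|^h_{\wt L^\infty(0,\infty;B)}
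\lesssim\sum_{j\ge j_0-1}2^{j(\frac d2+1)}e_j\,\sup_{\tau\ge0}\tau^\alpha h_j(\tau)
\lesssim\sum_{j\in\Z}2^{j(\frac d2-1)}e_j\lesssim E_0,
\]
which is \eqref{eq:high}.
\end{proof}

\section{Appendix}

\begin{lem}\label{l:int}
Let $c>0$. Assume that $\chi=0$ and $t\ge0$, or that $\chi=1$ and $0\le t\le1$. Then, for all $j,k\in\Z$,
\[
\int_0^te^{-c4^j(t-\tau)}(4^k+\chi)\,h_k(\tau)\,d\tau\le C(c,d)\,4^{K(j-k)_+}h_j(t).
\]
\end{lem}

\begin{proof}
We use the inequalities $1+4^jt\le4^{(j-k)_+}(1+4^kt)$ and $e^{-c4^jt}\lesssim h_j(t)$.

Consider first the part containing $4^k$. The interval $[0,\frac t2]$ contributes at most
$e^{-c4^jt/2}\int_0^\infty4^kh_k\,d\tau\lesssim h_j(t)$.
On $[\frac t2,t]$ we have $h_k(\tau)\lesssim h_k(t)$, and the integral of the exponential is $\lesssim\min(t,4^{-j})\lesssim t/(1+4^jt)$. So this interval contributes
\[
\lesssim\frac{4^kt}{(1+4^kt)^K(1+4^jt)}\le\frac1{(1+4^kt)^{K-1}(1+4^jt)}\le4^{K(j-k)_+}h_j(t).
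\]
In the part containing $\chi=1$, the integrand is
\[
\lesssim4^{K(j-k)_+}h_j(t-\tau)h_j(\tau)\le4^{K(j-k)_+}h_j(t),
\]
and the interval has length at most $1$.
\end{proof}

\begin{lem}\label{l:sum}
Let $0<\sigma\le d+1$ and $t\ge0$. The numbers $p_j=\langle t\rangle^{\sigma/2}2^{j\sigma}h_j(t)$ satisfy
\[
\sup_{j\le j_0}p_j\le C,\qquad\sum_{j\le j_0}p_j\le C\sigma^{-1},
\]
where $C$ depends only on $d$ and $j_0$.
\end{lem}

\begin{proof}
Put $x_j=2^j\langle t\rangle^{1/2}$. For $j\le j_0$ we have $1+x_j^2\le(1+4^{j_0})(1+4^jt)$. Since $2K-\sigma\ge1$, it follows that
\[
p_j\lesssim x_j^\sigma(1+x_j^2)^{-K}\le\min(x_j^\sigma,x_j^{-1})\le1 .
\]
Summing the two geometric series gives $\sum_{j\le j_0}p_j\lesssim(1-2^{-\sigma})^{-1}+2\lesssim\sigma^{-1}$.
\end{proof}

\end{document}
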